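\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\def\R{\mathbb R}
\def\EE{\mathbb E}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\i{\mathrm i}
\def\limfdd{\stackrel{\rm fdd}{\longrightarrow}}
\def\eqfdd{\stackrel{\rm fdd}{=}}

\title{Scaling transition is universal for locally self-similar random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pilipauskait\.e and Surgailis (2022) found that the rectangular increments of L\'evy driven fractional fields undergo a scaling transition, with limits that have a Hurst parameter equal to $0$ or $1$. We show that this is a consequence of self-similarity and needs no model. Every operator self-similar planar field with stationary increments of some order and finite mean obeys their four-region diagram, apart from additive fields and two critical exponents. No distributional, mixing or ergodic assumption is made. In every dimension we determine all noncritical limits of any field that has an ergodic tangent field and satisfies a moment bound. In that generality the convergence holds outside a set of scales of density zero, which cannot be removed. Without ergodicity a new kind of limit appears, whose finite-dimensional distributions depend on rational relations between the coordinates. The proofs use the action of translations and dilations and the convergence of multiple ergodic averages.
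\end{abstract}

\section{Introduction}

Let $X$ be a random field (RF) on $\R^d$. Its rectangular increment $X((0,h])$ is the alternating sum of its values at the corners of the box $(0,h]$. For $\gamma\in\R^d_+$ and $\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_d)$, the \emph{$\gamma$-rectangent RF} of $X$ is the limit
\begin{equation}\label{Vlim}
d_{\lambda,\gamma}^{-1}X((0,\lambda^\Gamma t])\limfdd V_\gamma(t),\qquad t\in\R^d_+,\quad \lambda\downarrow0,
\end{equation}
for a suitable normalization $d_{\lambda,\gamma}>0$. In the plane we take $\Gamma=\operatorname{diag}(1,\gamma)$ with a scalar $\gamma$.

This notion is due to Pilipauskait\.e and Surgailis \cite{PS22}, who computed the limits for fractional moving averages of a L\'evy basis on $\R^2$. They found a \emph{scaling transition}: there is one limit $V_-$ for all $\gamma<\gamma_0$ and another limit $V_+$ for all $\gamma>\gamma_0$. Both are multi self-similar, that is, $V(\lambda_1t_1,\lambda_2t_2)\eqfdd\lambda_1^{H_1}\lambda_2^{H_2}V(t)$. One of the two Hurst parameters always equals $0$ or $1$, according to a partition of the parameter set into four regions. The limits with parameter $0$ are highly singular, since they carry an independent process on each line of a parallel family.

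Scaling transitions were first found for large-scale limits \cite{PuS15,PuS16}, and have since been established for many models, see \cite{BDW17,PS17,Su19,Su20}. The proofs rest on an explicit kernel or spectral density. Already \cite{PuS16} suggested that the phenomenon is of a general nature. It is not a property of all fields, however: the fractional Brownian sheet has no transition, and \cite{DP19} gives examples with more complicated diagrams. So one would like to know what causes it.

We show that for local limits the cause is local self-similarity. Let $E=\operatorname{diag}(b_1,\dots,b_d)$ with $b_i>0$, and suppose that the increments of $X$, rescaled by $r^E$, converge as $r\downarrow0$ to a \emph{tangent field} $T$ with self-similarity exponent $H$. This is the standard description of the local structure of a RF \cite{Fa02,BCI04,BMS07,SSH}. Our results are the following.

\begin{itemize}
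\item[(a)] Let $d=2$ and let $X$ itself be self-similar, with stationary increments of some order and finite mean. Suppose that $0<H<b_1+b_2$, that $H\ne b_1,b_2$, and that $X$ is not the sum of a function of $t_1$, a function of $t_2$ and a polynomial. Then all the limits \eqref{Vlim} exist, and $X$ has the scaling transition of Table~\ref{tab} at $\gamma_0=b_2/b_1$ (Corollary~\ref{plane}). Nothing else is assumed.
\item[(b)] In any dimension, an ergodic tangent field determines all noncritical limits (Theorem~\ref{main}). They are built from independent copies of a derivative of $T$, and there are only finitely many of them. For generic $\gamma$ the Hurst parameters are $(1,\dots,1,H_*,0,\dots,0)$ in some order. Random volatility is allowed.
\item[(c)] Without ergodicity the copies that make up a limit in (a) are still conditionally independent in pairs, and at generic positions (Theorem~\ref{nonerg}). They can be dependent at arithmetically related positions. This happens for the harmonizable fractional stable field (Proposition~\ref{harm}).
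\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{ccc}
\hline
Region & Hurst parameters of $V_+$ & Hurst parameters of $V_-$\\
\hline
$H>b_1,\ H>b_2$ & $((H-b_2)/b_1,\ 1)$ & $(1,\ (H-b_1)/b_2)$\\
$H<b_1,\ H>b_2$ & $((H-b_2)/b_1,\ 1)$ & $(H/b_1,\ 0)$\\
$H>b_1,\ H<b_2$ & $(0,\ H/b_2)$ & $(1,\ (H-b_1)/b_2)$\\
$H<b_1,\ H<b_2$ & $(0,\ H/b_2)$ & $(H/b_1,\ 0)$\\
\hline
\end{tabular}
\caption{The universal planar diagram. For L\'evy driven fields the rows are the regions $R_{11},R_{12},R_{21},R_{22}$ of \cite{PS22}.}\label{tab}
\end{table}

The difficulty is that an unbalanced box is longer than the relevant scale by a negative power of $\lambda$. Its increment involves places that are much too far apart to be seen in a single tangent field, and we assume no decay of dependence. We use instead that an almost trivial change of scale moves distant places by different amounts of order one. This forces extra invariance on their limiting joint law. The idea comes from homogeneous dynamics, where it underlies the Mautner phenomenon and the multiple mixing theorems of Marcus \cite{Ma78} and Mozes \cite{Mo92}. Without ergodicity we combine it with Tao's convergence theorem \cite{Ta08}. The analytic part is a telescoping of interpolation polynomials, as in the classical Marchaud inequality.

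For a field that is only locally self-similar, the convergence in (b) may fail along a set of scales of density zero (Proposition~\ref{counter}). For this reason, and because \cite{PS22} needs less smoothness of the kernel, the main theorem of \cite{PS22} is not literally contained in ours.

Section~\ref{s2} states the assumptions and proves the mixing results, and Section~\ref{s3} gives examples. The limit fields are constructed in Section~\ref{s4}. Sections~\ref{s5} and~\ref{s6} treat the ergodic and the general case. Section~\ref{s7} contains comments and open questions.

\begin{notation}
Let $[d]=\{1,\dots,d\}$, $\R_+=(0,\infty)$, and let $e_i$ be the unit vectors. For $I\subset[d]$ put $b(I)=\sum_{i\in I}b_i$ and $\partial_I=\prod_{i\in I}\partial/\partial t_i$. The vector $h_I$ is $h$ with the coordinates outside $I$ set to zero, and $\R^I$ is the space of such vectors. Mixed differences are
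\[
\square_I(z,h)\phi=\sum_{J\subset I}(-1)^{|I\setminus J|}\phi(z+h_J),\qquad \square=\square_{[d]}.
\]
The letter $C$ denotes constants, and `fdd' refers to finite-dimensional distributions.
\end{notation}

\section{Assumptions and preliminaries}\label{s2}

Fix an integer $m\ge1$. A \emph{filter} is a finitely supported signed measure $\mu$ on $\R^d$ that annihilates the polynomials of degree less than $m$. The variables $X(\mu)=\sum_t\mu\{t\}X(t)$ are the increments of order $m$ in the sense of Matheron \cite{Mat73}. For $m=1$ they are the linear combinations of ordinary increments. Larger $m$ are needed for fields that are differentiable in some direction.

A family of filters is \emph{bounded} if the numbers of atoms, their positions and their weights are bounded. We write $\mu_n\to\mu$ if a fixed finite list of positions and weights converges. Let $z+r^E\mu$ be the image of $\mu$ under $t\mapsto z+r^Et$. Given a normalization $d_r>0$, put
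\[
X_{z,r}(\mu)=d_r^{-1}X(z+r^E\mu).
\]
The assumptions involve an auxiliary RF $\zeta$ with values in a Euclidean space. It describes a random environment, such as a volatility, and may be taken constant.

\medskip\noindent\textbf{Assumption (S).} $X$ and $\zeta$ are continuous in probability. As $z\to0$, the law of $(\zeta(z),\{X(z+\mu)\}_\mu)$ converges in total variation to the law at $z=0$.

\medskip\noindent\textbf{Assumption (T).} The function $d_r$ varies regularly at $0$ with index $H\in(0,b([d]))$, and
\[
(\zeta(0),X_{0,r})\limfdd(\zeta_0,T),\qquad r\downarrow0 .
\]
If $r_n\to0$ and $\mu_n\to\mu$, then $X_{0,r_n}(\mu_n)-X_{0,r_n}(\mu)\to0$ in probability. There are $p\in(0,1]$ and $r_0>0$ such that $\EE|X_{z,r}(\mu)|^p$ is bounded over $|z|\le r_0$, $r\le r_0$ and $\mu$ in any given bounded family.

\medskip
We write $\|\xi\|=(\EE|\xi|^p)^{1/p}$. The $p$th power of this quantity is subadditive, which is enough to sum the geometric series below.

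We call $X$ \emph{self-similar} if it is continuous in probability, $\|X(\mu)\|$ is bounded on bounded families, and $\{X(z+r^E\mu)\}_\mu\eqfdd\{r^HX(\mu)\}_\mu$ for all $z$ and $r>0$, where $0<H<b([d])$. Then (S) and (T) hold with constant $\zeta$, $d_r=r^H$ and $T=X$. The next statement is of a familiar type \cite{Fa02,SSH}.

\begin{proposition}\label{basic}
Under (S) and (T), the two convergence statements of (T) remain true with $X_{z,r}$ in place of $X_{0,r}$, when $z\to0$ and $r\to0$ in any manner. The field $T$ is continuous in probability, $\|T(\mu)\|$ is bounded on bounded families, and
\begin{equation}\label{ss}
(\zeta_0,T(z+r^E\,\cdot))\eqfdd(\zeta_0,r^HT),\qquad z\in\R^d,\ r>0 .
\end{equation}
\end{proposition}

\begin{proof}
The laws of $(\zeta(z),X_{z,r})$ and $(\zeta(0),X_{0,r})$ are at total variation distance $o(1)$, uniformly in $r$, and $\zeta(z)\to\zeta(0)$ in probability. This gives the first claim. Applied at the points $r^Ez$, it gives translation invariance in \eqref{ss}. The scaling follows from $X_{0,r}(\rho^E\mu)=(d_{r\rho}/d_r)X_{0,r\rho}(\mu)$, and the moment bound from Fatou's lemma. Finally, let $\mu_n\to\mu$. Choose $r_n\to0$ so that the laws of $X_{0,r_n}(\mu_n)-X_{0,r_n}(\mu)$ and $T(\mu_n)-T(\mu)$ are at L\'evy distance at most $1/n$. Then the latter variable tends to zero in probability.
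\end{proof}

On the square integrable functions $F$ of $(\zeta_0,T)$ define
\[
U_zF=F(\zeta_0,T(z+\cdot)),\qquad D_rF=F(\zeta_0,r^{-H}T(r^E\,\cdot)).
\]
By Proposition~\ref{basic} these are strongly continuous unitary groups, induced by measure preserving maps that fix $\zeta_0$. They satisfy
\begin{equation}\label{comm}
D_rU_z=U_{r^Ez}D_r .
\end{equation}

\noindent\textbf{Assumption (E)$_I$.} For each nonzero $v\in\R^I$, every $F$ with $U_{uv}F=F$ for all $u\in\R$ is a function of $\zeta_0$.

\medskip
For constant $\zeta$ this is ergodicity in the directions of $\R^I$. It is void for $I=\emptyset$. The arguments in the rest of this section adapt those of \cite{Ma78,Mo92}.

\begin{proposition}\label{mix}
Assume (E)$_I$. For bounded $F,G$,
\begin{equation}\label{mixing}
\EE(G\,U_zF\mid\zeta_0)\to\EE(G\mid\zeta_0)\,\EE(F\mid\zeta_0)\quad\text{in }L^1,\qquad z\in\R^I,\ |z|\to\infty .
\end{equation}
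\end{proposition}

\begin{proof}
Take $z_n\in\R^I$ with $\ell_n=|Ez_n|\to\infty$. We may assume that $Ez_n/\ell_n\to v$. For $r_n=\e^{u/\ell_n}$ we have $r_n\to1$ and $r_n^Ez_n=z_n+uv+o(1)$. By \eqref{comm} and strong continuity,
\[
\EE(G\,U_{z_n}F\mid\zeta_0)=\EE(D_{r_n}G\cdot U_{r_n^Ez_n}D_{r_n}F\mid\zeta_0)=\EE(G\,U_{z_n}U_{uv}F\mid\zeta_0)+o(1)
\]
in $L^1$, locally uniformly in $u$. Average over $u\in[0,u_0]$. By the mean ergodic theorem and (E)$_I$, the average of $U_{uv}F$ tends to $\EE(F\mid\zeta_0)$ in $L^2$ as $u_0\to\infty$, and this function is fixed by $U_{z_n}$.
\end{proof}

A \emph{coupling} is a process $(\zeta_0,T_1,\dots,T_k)$ in which each $(\zeta_0,T_j)$ has the law of $(\zeta_0,T)$. We call it \emph{free} if the $T_j$ are conditionally independent given $\zeta_0$.

\begin{proposition}\label{join}
Assume \eqref{mixing}. Suppose that all proper subfamilies of a coupling are free. Suppose also that, for every $u\in\R$, its law is invariant under the simultaneous shifts $T_j\mapsto T_j(uv_j+\cdot)$, where $v_j\in\R^I$, $v_1=0$ and some $v_j\neq0$. Then the coupling is free.
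\end{proposition}

\begin{proof}
Let $J=\{j:v_j\ne0\}$ and take bounded $F_1,\dots,F_k$. Put
\[
\Pi_u=\prod_{j\in J}(U_{uv_j}F_j)(\zeta_0,T_j),\qquad \Pi=\prod_{j\in J}\EE(F_j\mid\zeta_0).
\]
The subfamily indexed by $J$ is free. Testing against products of bounded functions and using \eqref{mixing}, we see that $\Pi_u\to\Pi$ weakly in $L^2$ as $u\to\infty$. By invariance, and because the complementary subfamily is free,
\[
\EE\prod_{j=1}^kF_j(\zeta_0,T_j)=\EE\Big[\Pi_u\prod_{j\notin J}F_j(\zeta_0,T_j)\Big]\to\EE\Big[\Pi\prod_{j\notin J}F_j(\zeta_0,T_j)\Big]=\EE\prod_{j=1}^k\EE(F_j\mid\zeta_0).\qedhere
\]
\end{proof}

Suppose that each coordinate in a sequence of processes is tight. Then there is a subnet along which all fdd converge, and we call its limit a \emph{limit point}. To prove fdd convergence it suffices to identify all limit points.

\begin{corollary}[Mixing of all orders]\label{allorders}
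Assume (E)$_I$. If $z_1,\dots,z_k\in\R^I$ and all their mutual distances tend to infinity, then $(\zeta_0,T(z_1+\cdot),\dots,T(z_k+\cdot))$ converges in fdd to the free coupling.
\end{corollary}

\begin{proof}
Use induction on $k$, the case $k=1$ being trivial. We may assume that $z_1=0$. With $\ell=\max_j|Ez_j|$, we may also assume that $Ez_j/\ell\to v_j$. Apply \eqref{ss} with $r=\e^{u/\ell}$. It replaces $T(z_j+\mu)$ by $r^{-H}T(z_j+\mu')$, where $\mu'\to uv_j+\mu$. By stationarity and continuity in probability, this is $T(z_j+uv_j+\mu)+o_P(1)$. So every limit point satisfies the hypotheses of Proposition~\ref{join}.
\end{proof}

\section{Examples}\label{s3}

\noindent\textbf{3.1 L\'evy driven and ambit fields.} Let $g$ be smooth on $\R^d\setminus\{0\}$, with $g(r^Et)=r^\chi g(t)$. Let $W_\alpha$ be a symmetric $\alpha$-stable random measure, $0<\alpha\le2$. Suppose that $H=\chi+b([d])/\alpha$ lies in $(0,b([d]))$, and take $m>H/\min b_i$. By Taylor's formula, $g_\mu(u)=\sum_t\mu\{t\}g(t-u)$ belongs to $L^\alpha$, and it depends continuously on $\mu$.

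Let $\sigma$ be a bounded measurable stationary RF, continuous in probability and independent of $W_\alpha$. Consider a RF with increments
\[
X(\mu)=\int g_\mu(u)\sigma(u)W_\alpha(\d u).
\]
After rescaling, the integrand is $g_\mu(u)\sigma(r^Eu)$. By dominated convergence, (S) and (T) hold with $\zeta=\sigma$, $d_r=r^H$, any $p\le1$ with $p<\alpha$, and $T(\mu)=\sigma(0)\int g_\mu\,\d W_\alpha$. Translations of $W_\alpha$ are mixing, so (E)$_{[d]}$ holds.

In the notation of \cite{PS22}, $b_i=1/p_i$ and $H=(1+1/\alpha)(b_1+b_2)-1$. Their condition $P_{1/\alpha,(1+\alpha)/\alpha}<1$ reads $H<b_1$, and Table~\ref{tab} becomes their Table~1. The extensions to $d\ge3$ and to random volatility are asked for in \cite[Sec.~7]{PS22}.

\medskip\noindent\textbf{3.2 Nonlinear fields.} Suppose that the increments of a self-similar RF are translation equivariant functionals of a white noise or a L\'evy basis. Then (E)$_{[d]}$ holds, whatever the form of the functional. This covers multiple stochastic integrals of any order.

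Corollary~\ref{plane} does not even need such a representation. It applies, for instance, to the KPZ fixed point started from Brownian motion \cite{MQR21}, extended to negative times by stationarity of the increments. In the variables (time, space) we have $m=1$, $E=\operatorname{diag}(3,2)$ and $H=1$. The transition occurs at $\gamma_0=2/3$, with Hurst parameters $(1/3,0)$ and $(0,1/2)$.

\medskip\noindent\textbf{3.3 Arbitrary fields at a typical point.} Let $X'$ and $\zeta'$ be any measurable RFs, and let $Z$ be an independent random point that has a density. Then $X=X'(Z+\cdot)$ and $\zeta=\zeta'(Z+\cdot)$ satisfy (S), because translation is continuous in $L^1(\R^d)$ and in local measure. So at a typical point no stationarity is required.

\section{The limit fields}\label{s4}

Values on the set $\mathcal N=\{k\in\{0,1,\dots\}^d:k_1+\dots+k_d<m\}$ determine a unique polynomial of degree less than $m$. Let $P_{z,r}$ be the polynomial of degree less than $m$ that interpolates $X$ on $z+r^E\mathcal N$. In particular, $P_{z,r}(z)=X(z)$.

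The values of $X-P_{z,r}$ and the coefficients of $P_{z,r}-P_{z',r'}$ are increments of order $m$. So they make sense for $T$ as well. If $r'/r$, $r/r'$ and $r^{-E}(z'-z)$ are bounded, then (T) gives
\begin{equation}\label{coef}
\text{each coefficient $\xi$ of }\ s\mapsto(P_{z,r}-P_{z',r'})(z+r^Es)\ \text{ satisfies }\ \|\xi\|\le Cd_r .
\end{equation}
For $X$ this holds when $|z|,r\le r_0$. For $T$ it holds for all $z$ and $r$, with $d_r=r^H$.

A partition $(I_1,I_*,I_0)$ of $[d]$ is \emph{admissible} if
\begin{equation}\label{adm}
b(I_1)<H<b(I_1\cup I_*).
\end{equation}
For such a partition, $t\in\R^d_+$ and $K\ge2$, define a filter $\mu_{K,t}$ by
\begin{equation}\label{muK}
T(\mu_{K,t})=\sum_{J\subset I_*}(-1)^{|I_*\setminus J|}\,\partial_{I_1}\big(P_{t_J,1/K}-P_{0,K}\big)(t_J).
\end{equation}
It depends on $t$ only through $t_{I_*}$.

\begin{proposition}\label{Ydef}
The limit $Y(t)=\lim_{K\to\infty}T(\mu_{K,t})$ exists in $L^p$. It is unchanged if $1/K$ and $K$ are replaced by arbitrary scales tending to $0$ and $\infty$, or if $P_{0,K}$ is replaced by $P_{z,K}$ for a fixed $z$. Moreover,
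\[
(\zeta_0,Y(r^Et))\eqfdd(\zeta_0,r^{H-b(I_1)}Y(t)).
\]
\end{proposition}

\begin{proof}
By \eqref{coef}, changing the small scale by a factor in $[1,2]$ changes \eqref{muK} by a variable of norm $O(K^{b(I_1)-H})$. Changing the large scale by such a factor, or moving its base point to $z$, adds a term $\square_{I_*}\partial_{I_1}q$, where $q$ is a polynomial as in \eqref{coef} with $r=K$. This term has norm $O(K^{H-b(I_1\cup I_*)})$. Both bounds are summable over dyadic $K$, by \eqref{adm}. The last claim now follows from \eqref{ss}.
\end{proof}

Thus $Y$ is the rectangular increment, in the directions $I_*$, of the derivative $\partial_{I_1}T$. For the partition $(\emptyset,[d],\emptyset)$ we denote it by $V_0$. By Proposition~\ref{Ydef},
\begin{equation}\label{V0}
U_zV_0(t)=\lim_{K\to\infty}\square(z,t)(T-P_{0,K}),
\end{equation}
and this expression is additive when a box is subdivided.

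Given copies $T^{(y)}$, $y\in\R^{I_0}$, of $T$, let $Y^{(y)}$ be the corresponding copies of $Y$ and put
\begin{equation}\label{Vdef}
V(t)=\prod_{i\in I_1}t_i\ \sum_{J\subset I_0}(-1)^{|I_0\setminus J|}\,Y^{(t_J)}(t),\qquad t\in\R^d_+ .
\end{equation}
When the copies are free, $V$ has Hurst parameter $1$ in each direction of $I_1$ and $0$ in each direction of $I_0$. If $I_*=\{i\}$, the remaining parameter is $H_*=(H-b(I_1))/b_i\in(0,1)$. In the plane, \eqref{Vdef} has the form of the fields $\Upsilon$ and $\tilde\Upsilon$ of \cite{PS22}.

The next estimate shows that a single scale dominates the increment over a box of any shape.

\begin{proposition}\label{approx}
Fix an admissible partition and $t\in\R^d_+$. Let $K\ge2$ and suppose that
\[
r_i\le r/K\ \ (i\in I_1),\qquad r_i=r\ \ (i\in I_*),\qquad r_i>Kr\ \ (i\in I_0).
\]
Put $h_i=r_i^{b_i}t_i$ and $w=d_r\prod_{i\in I_1}(r_i/r)^{b_i}$. Let $\bar r\ge\max(Kr,r_1,\dots,r_d)$. If $\bar r$ and $|h|$ are small enough, then
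\begin{equation}\label{key}
\Big\|\frac{\square(0,h)(X-P_{0,\bar r})}{w}-\prod_{i\in I_1}t_i\sum_{J\subset I_0}(-1)^{|I_0\setminus J|}X_{h_J,r}(\mu_{K,t})\Big\|\le CK^{-\delta}+C_K\sum_{i\in I_1}(r_i/r)^{b_i}.
\end{equation}
Here $C$, $\delta>0$ and the smallness condition do not depend on $K$, and $C_K$ does not depend on the scales. For $T$ the same bound holds with no smallness condition.
\end{proposition}

\begin{proof}
For $\rho>0$ let $M(\rho)=\{i:r_i\le\rho\}$ and
\[
S_\rho=\sum_{J\subset[d]}(-1)^{d-|J|}P_{h_{J\setminus M(\rho)},\,\rho}(h_J).
\]
Then $S_\rho=\square(0,h)X$ for $\rho<\min r_i$, and $S_{\bar r}=\square(0,h)P_{0,\bar r}$.

Let $\rho\le\rho'\le2\rho$, and group the terms of $S_\rho-S_{\rho'}$ according to $J\setminus M(\rho)$. Within a group, both base points $z=h_{J\setminus M(\rho)}$ and $z'=h_{J\setminus M(\rho')}$ are fixed, and $\rho^{-E}(z'-z)$ is bounded. The group contributes $\pm\square_{M(\rho)}(z,h)(P_{z,\rho}-P_{z',\rho'})$. In the variable $s$ of \eqref{coef}, this is a mixed difference of a polynomial with steps $(r_i/\rho)^{b_i}t_i\le t_i$. Hence
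\[
\|S_\rho-S_{\rho'}\|\le Cw(\rho),\qquad w(\rho):=d_\rho\prod_{i=1}^d\min\{1,(r_i/\rho)^{b_i}\}.
\]
We have $w(r)=w$, and
\[
\frac{w(\rho)}{w}\le\frac{d_\rho}{d_r}\Big(\frac r\rho\Big)^{b(I_1)}\quad(\rho\le r),\qquad
\frac{w(\rho)}{w}\le\frac{d_\rho}{d_r}\Big(\frac r\rho\Big)^{b(I_1\cup I_*)}\quad(\rho\ge r).
\]
By \eqref{adm} and Potter's bounds \cite[Thm.~1.5.6]{BGT87}, $w(\rho)\le Cw\min(\rho/r,r/\rho)^\delta$ for some $\delta>0$. Summing over the dyadic scales below $r/K$ and above $Kr$ gives
\[
\|\square(0,h)(X-P_{0,\bar r})-(S_{r/K}-S_{Kr})\|\le CK^{-\delta}w .
\]

Now $M(r/K)=I_1$ and $M(Kr)=I_1\cup I_*$. So $S_{r/K}-S_{Kr}$ is the alternating sum, over $J_0\subset I_0$ and $J\subset I_*$, of the terms $d_r\,\square_{I_1}(t_J,\eta)q$, where $\eta_i=(r_i/r)^{b_i}t_i$ and
\[
q(s)=d_r^{-1}\big(P_{z+r^Et_J,\,r/K}-P_{z,Kr}\big)(z+r^Es),\qquad z=h_{J_0}.
\]
The coefficients of $q$ have norm at most $C_K$. Therefore $\square_{I_1}(t_J,\eta)q/\prod_{I_1}\eta_i$ differs from $\partial_{I_1}q(t_J)$ by at most $C_K\sum_{I_1}\eta_i$ in norm. By \eqref{muK}, the alternating sum of $\partial_{I_1}q(t_J)$ over $J$ equals $X_{z,r}(\mu_{K,t})$. This proves \eqref{key}.
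\end{proof}

\begin{corollary}\label{nondeg}
Suppose that $p=1$ or $I_1=\emptyset$. If $\sum_{J\subset I_0}(-1)^{|I_0\setminus J|}U_{t_J}Y(t)=0$ a.s.\ for every $t$, then $V_0\equiv0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{Ydef}, the sum is the field $Y$ of the admissible partition $(I_1,I_*\cup I_0,\emptyset)$. If $I_1=\emptyset$, this field is $V_0$.

Let $p=1$, and obtain $t^{(n)}$ from $t$ by dividing the coordinates in $I_1$ by $n$. Apply \eqref{key} to $T$ and this partition, with $r=1$ and $r_i=n^{-1/b_i}$ for $i\in I_1$. Letting $\bar r$, then $n$, then $K$ tend to infinity gives $n^{|I_1|}\|V_0(t^{(n)})\|\to0$. By \eqref{V0}, $V_0(t)$ is a sum of $n^{|I_1|}$ translates of $V_0(t^{(n)})$. So $\|V_0(t)\|=0$.
\end{proof}

\section{Rectangent limits under an ergodic tangent field}\label{s5}

For $\gamma\in\R^d_+$ put $\beta_i=\gamma_i/b_i$. We call $\gamma$ \emph{noncritical} if $H\ne b(\{i:\beta_i\ge\beta_j\})$ for every $j$. There is then a unique $\beta$ such that the partition
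\[
I_1=\{i:\beta_i>\beta\},\qquad I_*=\{i:\beta_i=\beta\},\qquad I_0=\{i:\beta_i<\beta\}
\]
is admissible. Define
\begin{equation}\label{norm}
d_{\lambda,\gamma}=d_{\lambda^\beta}\prod_{i\in I_1}\lambda^{\gamma_i-\beta b_i}.
\end{equation}

We say that random vectors $\xi_\lambda$ converge to $\xi$ \emph{in density} if, for every bounded Lipschitz $f$,
\[
\frac1{\lambda_0}\int_0^{\lambda_0}|\EE f(\xi_\lambda)-\EE f(\xi)|\,\d\lambda\to0,\qquad\lambda_0\downarrow0 .
\]
Equivalently, they converge in law outside a set of $\lambda$ that has density zero at the origin.

\begin{theorem}\label{main}
Assume (S) and (T). Let $\gamma$ be noncritical and assume (E)$_{I_0}$. Let $V$ be the field \eqref{Vdef} built from copies of $T$ that are conditionally independent given $\zeta_0$.
\begin{itemize}
\item[(i)] With the normalization \eqref{norm}, every finite-dimensional distribution in \eqref{Vlim} converges in density to that of $V$.
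\item[(ii)] If $I_0=\emptyset$, or if $X$ is self-similar, then \eqref{Vlim} holds in the ordinary sense with $V_\gamma=V$.
\item[(iii)] Suppose that $V_0\not\equiv0$, and that $p=1$ or $I_1=\emptyset$. Then $V\not\equiv0$. Any nonzero limit in \eqref{Vlim}, under any normalization, has the law of a positive multiple of $V$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: reduction.} Put $r=\lambda^\beta$ and $r_i=\lambda^{\beta_i}$. For fixed $K$ and small $\lambda$, Proposition~\ref{approx} applies with $h=\lambda^\Gamma t$, $w=d_{\lambda,\gamma}$ and a fixed small $\bar r$. The second term on the right of \eqref{key} tends to zero. Also,
\[
w^{-1}\square(0,h)P_{0,\bar r}=O_P\big(r^{b(I_1\cup I_*)}/d_r\big)=o_P(1).
\]
Let $\lambda\to0$ and then $K\to\infty$. We see that (i) and (ii) follow once we prove, for distinct $y_1,\dots,y_k\in\R^{I_0}$, that
\begin{equation}\label{goal}
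\Xi_\lambda:=\big(\zeta(0),X_{\lambda^\Gamma y_1,r},\dots,X_{\lambda^\Gamma y_k,r}\big)\ \text{ converges to the free coupling,}
\end{equation}
in the respective sense.

If $I_0=\emptyset$, this is (T). For $i\in I_0$ put $c_i=\beta b_i-\gamma_i>0$. If $X$ is self-similar, the fields in \eqref{goal} have the joint law of $T(z_j+\cdot)$, where $z_{ji}=\lambda^{-c_i}y_{ji}$. Corollary~\ref{allorders} then gives \eqref{goal}. This proves (ii).

\smallskip
\emph{Step 2: convergence on average.} Let $\lambda=\lambda_0\e^{-\tau}$, where $\tau$ is uniform on $[0,1]$ and independent of $(X,\zeta)$. We show by induction on $k$ that \eqref{goal} holds for this random $\lambda$ as $\lambda_0\to0$. By Proposition~\ref{basic}, every limit point is a coupling. This settles $k=1$.

Let $k\ge2$. By (S), subtracting $y_1$ from all the $y_j$ does not change the limit points. So assume that $y_1=0$. Let $c$ be the largest $c_i$ over those $i$ for which some $y_{ji}\ne0$. Fix $u\in\R$ and put
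\[
\lambda'=\lambda\exp(-u\lambda^c),\qquad r'=(\lambda')^\beta .
\]
The corresponding map $\tau\mapsto\tau+u\lambda_0^c\e^{-c\tau}$ tends to the identity in $C^1[0,1]$. So the laws of $\lambda$ and $\lambda'$ are at total variation distance $o(1)$, and the same is true of $\Xi_\lambda$ and $\Xi_{\lambda'}$.

On the other hand, uniformly in $\tau$, we have $r'/r\to1$, $d_{r'}/d_r\to1$ and
\[
r^{-E}\big((\lambda')^\Gamma-\lambda^\Gamma\big)y_j\to uv_j,\qquad v_{ji}:=\begin{cases}-\gamma_iy_{ji},&i\in I_0,\ c_i=c,\\0,&\text{otherwise.}\end{cases}
\]
By Proposition~\ref{basic}, for every filter $\mu$,
\[
X_{(\lambda')^\Gamma y_j,\,r'}(\mu)-X_{\lambda^\Gamma y_j,\,r}(uv_j+\mu)\to0\quad\text{in probability.}
\]
Hence every limit point is invariant under the shifts $T_j\mapsto T_j(uv_j+\cdot)$. Here $v_1=0$ and some $v_j\ne0$. Proper subfamilies are free by the induction hypothesis. By Propositions~\ref{mix} and~\ref{join}, the limit point is free.

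\smallskip
\emph{Step 3: removing the average.} Let $f$ be a bounded Lipschitz function of finitely many coordinates. Put $\Phi(\lambda)=\EE f(\Xi_\lambda)$, and let $\Phi_0$ be the corresponding value for the free coupling. Step~2 gives
\[
\int_0^1\Phi(\lambda_0\e^{-\tau})\,\d\tau\to\Phi_0 .
\]
That step used only (S), Proposition~\ref{basic} and \eqref{mixing}. All three hold for a pair of independent copies of $(X,\zeta)$, regarded as one vector-valued field. Applying Step~2 to the pair and to the function $f\otimes f$ gives
\[
\int_0^1\Phi(\lambda_0\e^{-\tau})^2\,\d\tau\to\Phi_0^2 .
\]
Therefore $\int_0^1|\Phi(\lambda_0\e^{-\tau})-\Phi_0|\,\d\tau\to0$. Splitting $(0,\lambda_0]$ into the intervals $(\lambda_0\e^{-n-1},\lambda_0\e^{-n}]$ proves \eqref{goal} in density, and hence (i).

\smallskip
\emph{Step 4: nondegeneracy.} Suppose that $V\equiv0$. If $I_0=\emptyset$, then $Y\equiv0$. Otherwise an alternating sum of conditionally independent copies of $Y(t)$ vanishes. Then $Y(t)$ is a function of $\zeta_0$, and so it is fixed by every $U_z$. In both cases Corollary~\ref{nondeg} gives $V_0\equiv0$. The last claim of (iii) follows from the convergence of types theorem, applied along a sequence of scales on which the convergence in (i) holds.
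\end{proof}

\begin{remark}
The condition on $p$ in (iii) is needed. For $1/2<\alpha<1$, the planar L\'evy--Chentsov $\alpha$-stable field \cite[Ch.~8]{ST94} is self-similar with $m=1$, $b_1=b_2=1$ and $H=1/\alpha\in(1,2)$. It has $V_0\not\equiv0$. But its interpolation polynomials are constant, so $Y\equiv0$ when $I_1\neq\emptyset$.
\end{remark}

The exceptional scales in (i) do occur, even for Gaussian fields.

\begin{proposition}\label{counter}
Let $0<H<1$ and $0<\gamma<1$. There is a planar Gaussian RF with stationary increments that satisfies (S), (T) and (E)$_{[2]}$, whose tangent field is the isotropic fractional Brownian field, and for which the convergence in Theorem~\ref{main}(i) fails along a sequence of scales.
\end{proposition}

\begin{proof}
Let $\lambda_n=\e^{-n^2}$ and $A_n=\{\xi\in\R^2:1/n\le\lambda_n|\xi|\le n\}$. These annuli are disjoint for large $n$, and we use only such $n$. On $A_n$, let $\phi(\xi)$ be $\xi$ with $\xi_2$ rounded to the nearest multiple of $2\pi\lambda_n^{-\gamma}$. Elsewhere let $\phi(\xi)=\xi$. Then $|\phi(\xi)-\xi|=o(|\xi|)$ as $|\xi|\to\infty$. With a Hermitian complex white noise $\widehat W$, put
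\[
X(t)=\int(\e^{\i t\cdot\phi(\xi)}-1)|\xi|^{-1-H}\,\widehat W(\d\xi).
\]
Since $|\phi(\xi)|\le C|\xi|$, we have $\EE X(t)^2\le C|t|^{2H}$. Since $r\phi(\xi/r)\to\xi$, dominated convergence gives (T) with the stated tangent field, $m=b_1=b_2=1$ and $d_r=r^H$.

Here $d_{\lambda,\gamma}=\lambda^H$ and $V(1,1)\neq0$. But $A_n$ contributes nothing to the increment over $(0,\lambda_n]\times(0,\lambda_n^\gamma]$. The variance of this increment is therefore at most
\[
C\int_{\R^2\setminus A_n}\min(1,\lambda_n^2|\xi|^2)\,|\xi|^{-2-2H}\,\d\xi=o(\lambda_n^{2H}).\qedhere
\]
\end{proof}

The limits can also be read off from a single realization, on a grid of any noncritical shape.

\begin{corollary}\label{lln}
In Theorem~\ref{main}, suppose in addition that $\zeta$ is constant, that (E)$_{[d]}$ holds, and that $X$ has stationary rectangular increments. Let $f$ be bounded and Lipschitz. Let $\bar f_\lambda$ be the average of $f(d_{\lambda,\gamma}^{-1}X(B))$ over the cells $B\subset[0,1]^d$ of the grid $\lambda^\Gamma\mathbb Z^d$. Then $\bar f_\lambda\to\EE f(V(1,\dots,1))$ in density.
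\end{corollary}

\begin{proof}
Write $\theta$ for the claimed limit and fix $i\in I_*$. Group the cells into strings of $k$ neighbours in direction $i$. By stationarity, $\EE|\bar f_\lambda-\theta|$ is at most the same quantity for the average over the first string, plus $O(k\lambda^{\gamma_i})$. By Theorem~\ref{main}, this bound tends in density to
\[
\EE\Big|\frac1k\sum_{l=1}^kf(V(B_l))-\theta\Big|,
\]
where the $B_l$ are adjacent unit cubes. By Proposition~\ref{Ydef}, $V(B_l)$ is obtained from $V(B_1)$ by shifting finitely many independent copies of $T$ by $(l-1)e_i$. So the terms form a stationary sequence whose covariances tend to zero, by Proposition~\ref{mix}. Let $k\to\infty$.
\end{proof}

\section{Rectangent limits without ergodicity}\label{s6}

We use the following theorem of Tao \cite{Ta08}. If $S_1,\dots,S_k$ are commuting invertible measure preserving maps of a probability space and $F_1,\dots,F_k$ are bounded, then $N^{-1}\sum_{n=1}^N\prod_jF_j\circ S_j^n$ converges in $L^2$. For powers of a single map this is due to Host and Kra \cite{HK05}, see also Ziegler \cite{Zi07}.

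\begin{theorem}\label{nonerg}
Let $X$ be self-similar, and let $\gamma$ be noncritical with $I_0=\{i\}$.
\begin{itemize}
\item[(i)] As $L\to\infty$, the family $\{T(Lye_i+\cdot)\}_{y\in\R}$ converges in fdd to a family $\{T^{(y)}\}_{y\in\R}$ of copies of $T$. The limit \eqref{Vlim} exists under the normalization \eqref{norm}, and it is the field \eqref{Vdef} built from this family. It has the same scaling properties as in the free case.
\item[(ii)] The events that are invariant under shifts in direction $i$ generate the same $\sigma$-field $\mathcal I$ for all copies. Any two copies are conditionally independent given $\mathcal I$. Given a countable set $\mathcal Y\subset\R$, for all but countably many $y$ the copy $T^{(y)}$ is conditionally independent of $\{T^{(y')}\}_{y'\in\mathcal Y}$ given $\mathcal I$.
\item[(iii)] If $V_0\not\equiv0$, and $p=1$ or $I_1=\emptyset$, then $V\not\equiv0$.
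\end{itemize}
\end{theorem}

\begin{proof}
(i) For functions $F_j$ of $T$ with $|F_j|\le1$, put $\Phi(L)=\EE\prod_{j=1}^kU_{Ly_je_i}F_j$. By \eqref{comm},
\[
\Phi(L)=\EE\prod_jU_{r^{b_i}Ly_je_i}D_rF_j .
\]
Consequently
\begin{equation}\label{slow}
\sup_{L>0}|\Phi(r^{b_i}L)-\Phi(L)|\le\sum_j\EE|D_rF_j-F_j|\to0,\qquad r\to1 .
\end{equation}
Tao's theorem, applied to the shifts by $y_je_i$, shows that $N^{-1}\sum_{n\le N}\Phi(n)$ has a limit $\Phi_\infty$. For each $\varepsilon>0$, the average of $\Phi(n)$ over $L<n\le(1+\varepsilon)L$ has the same limit. By \eqref{slow}, this average is uniformly close to $\Phi(L)$ when $\varepsilon$ is small. Hence $\Phi(L)\to\Phi_\infty$.

The marginals are fixed, so this proves fdd convergence. By approximation in $L^1$,
\begin{equation}\label{corr}
\EE\prod_jF_j(T^{(y_j)})=\lim_{L\to\infty}\EE\prod_jU_{Ly_je_i}F_j
\end{equation}
for all bounded measurable $F_j$. Step~1 of the proof of Theorem~\ref{main}, with $L=\lambda^{\gamma_i-\beta b_i}$, now gives \eqref{Vlim}.

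By \eqref{corr}, the law of the family is invariant under $y\mapsto cy+c'$ for $c>0$. By \eqref{comm}, it is also invariant when $D_r$ is applied to all copies at once. This gives the scaling properties.

(ii) If $F$ is invariant, \eqref{corr} gives $\EE F(T^{(y)})F(T^{(y')})=\EE F^2$. So $F(T^{(y)})=F(T^{(y')})$ a.s. For general $F,G$ and $y\ne y'$, the limit in \eqref{corr} equals its Ces\`aro mean. The mean ergodic theorem then gives
\[
\EE F(T^{(y)})G(T^{(y')})=\EE\big[\EE(F\mid\mathcal I)\,\EE(G\mid\mathcal I)\big].
\]
Since $F$ may be multiplied by any bounded invariant function, this is pairwise conditional independence.

In particular, if $\EE(F\mid\mathcal I)=0$, the variables $F(T^{(y)})$, $y\in\R$, are orthogonal and have equal norms. By Bessel's inequality, any $\xi\in L^2$ is orthogonal to all but countably many of them. Since $T$ is continuous in probability, the $L^2$ spaces generated by $T$ and by $\{T^{(y')}\}_{y'\in\mathcal Y}$ are separable. Letting $F$ and $\xi$ run over countable dense sets proves the last claim.

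(iii) If $V\equiv0$, then two conditionally independent copies of $Y(t)$ coincide. So $Y(t)$ is $\mathcal I$-measurable, and Corollary~\ref{nondeg} gives $V_0\equiv0$.
\end{proof}

\begin{corollary}[Universal scaling transition]\label{plane}
Let $X$ be a self-similar RF on $\R^2$ with $H\ne b_1,b_2$. Suppose that $p=1$ or $H<\min(b_1,b_2)$. Suppose also that $X$ is not the sum of a function of $t_1$, a function of $t_2$ and a polynomial. Then the limit \eqref{Vlim} exists and is nonzero for every $\gamma>0$. With $\gamma_0=b_2/b_1$,
\[
V_\gamma=\begin{cases}V_+,&\gamma>\gamma_0,\\V_0,&\gamma=\gamma_0,\\V_-,&\gamma<\gamma_0 .\end{cases}
\]
The fields $V_\pm$ are multi self-similar with the parameters of Table~\ref{tab}. In particular, $V_+$ is not a multiple of $V_-$.
\end{corollary}

\begin{proof}
If $V_0\equiv0$, then by \eqref{V0} the increment $X((0,t])$ is a limit in probability of polynomials of bounded degree. It is then a polynomial in $t$, which is excluded. So $V_0\not\equiv0$.

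Every $\gamma$ is noncritical, and $\gamma=\gamma_0$ gives the partition $(\emptyset,\{1,2\},\emptyset)$. For $\gamma<\gamma_0$ the partition is $(\emptyset,\{1\},\{2\})$ if $H<b_1$, and $(\{1\},\{2\},\emptyset)$ if $H>b_1$. The case $\gamma>\gamma_0$ is symmetric. Apply Theorem~\ref{main} when $I_0=\emptyset$, and Theorem~\ref{nonerg} otherwise.
\end{proof}

Pairwise independence in Theorem~\ref{nonerg} cannot be improved to mutual independence. Let $0<\alpha<2$ and $0<H<1$, and let $W$ be a complex isotropic $\alpha$-stable random measure on $\R^2$. The harmonizable fractional stable field \cite{ST94,BMS07} is
\[
X(t)=\operatorname{Re}\int(\e^{\i t\cdot\xi}-1)|\xi|^{-H-2/\alpha}\,W(\d\xi).
\]
It is self-similar with $m=b_1=b_2=1$ and any $p\le1$ with $p<\alpha$.

\begin{proposition}\label{harm}
For this field and $y_1,\dots,y_k>0$,
\begin{equation}\label{arith}
-\log\EE\exp\Big\{\i\sum_j\theta_jV_-(1,y_j)\Big\}=c\,\EE\Big|\sum_j\theta_j(\chi_j-1)\Big|^\alpha .
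\end{equation}
Here $c>0$ is a constant, and $(\chi_1,\dots,\chi_k)$ is Haar distributed on the closure of the group $\{(\e^{\i sy_1},\dots,\e^{\i sy_k}):s\in\R\}$. The law of $(V_-(1,y_j))_{j\le4}$ at $y=(1,2,3,4)$ differs from its law at rationally independent $y$. So $V_-$ is not of the form \eqref{Vdef} with conditionally i.i.d.\ copies.
\end{proposition}

\begin{proof}
By self-similarity, $V_-(1,y)$ is the fdd limit of $X((0,1]\times(0,Ly])$ as $L\to\infty$. Before the limit, the left side of \eqref{arith} is a constant times
\[
\int\Big|\sum_j\theta_j(\e^{\i Ly_j\xi_2}-1)\Big|^\alpha\,|\e^{\i\xi_1}-1|^\alpha|\xi|^{-\alpha H-2}\,\d\xi .
\]
The product of the last two factors is integrable. Approximate the first factor uniformly by trigonometric polynomials in $(\e^{\i Ly_j\xi_2})_j$. The Riemann--Lebesgue lemma then gives \eqref{arith}.

Up to a constant, the L\'evy measure of the limit is therefore the image of $|z|^{-2-\alpha}\d z\times\operatorname{Law}(\chi)$ under the map
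\[
(z,\chi)\mapsto(\operatorname{Re}\,z(\chi_j-1))_j,\qquad z\in\mathbb C .
\]
For $y=(1,2,3,4)$ we have $\chi_j=\chi_1^j$. The measure is then carried by a smooth image of a three-dimensional manifold, so it is singular in $\R^4$. For rationally independent $y$ the $\chi_j$ are independent, and the measure is absolutely continuous. With conditionally i.i.d.\ copies, the law would be the same for all distinct $y_j$.
\end{proof}

\section{Concluding comments}\label{s7}

\noindent 1. The normalization \eqref{norm} varies regularly with index
\[
H(\gamma)=\min_{\beta>0}\Big\{\beta H+\sum_{i=1}^d(\gamma_i-\beta b_i)_+\Big\}.
\]
So the transition points and the Hurst parameters depend only on $E$ and $H$. The stability index in \cite{PS22} enters them only through $H$.

\medskip\noindent 2. The question of functional convergence is raised in \cite[Sec.~7]{PS22}. Suppose that $i\in I_0$ and $V\not\equiv0$. The law of $V(t+se_i)-V(t)$ is then the same for all $s>0$, and it is nondegenerate for some $t$. So $V$ is not continuous in probability, and for no model can the convergence hold in a space of continuous functions.

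\medskip\noindent 3. Three local cases are not covered. For critical $\gamma$, a whole range of scales contributes equally in Proposition~\ref{approx}. For non-ergodic self-similar fields with $|I_0|\ge2$, which requires $d\ge3$, we do not know whether the limits always exist. Finally, we have no result for $I_0\ne\emptyset$ when $X$ is not self-similar and its tangent field violates (E)$_{I_0}$.

\medskip\noindent 4. The structure theory of \cite{HK05,Zi07} suggests that the exceptional positions in Theorem~\ref{nonerg}(ii) are described by polynomial relations with integer coefficients. Proposition~\ref{harm} exhibits the linear ones. We have not proved such a description in general.

\medskip\noindent 5. Our results concern local limits. The large-scale limits with Hurst parameter $1/2$ in \cite{PuS15,PS17} involve a central limit theorem in one direction, which the present method does not provide.

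\end{document}
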